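\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Ifl}{\mathcal{I}_{\mathrm{fl}}}
\newcommand{\Icl}{\mathcal{I}_{\mathrm{clfl}}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\MGL}{MGL}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Laz}{Laz}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title{Flops, residues and the algebraic elliptic genus}
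\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Levine, Yang and Zhao that, over any
perfect field, Krichever's elliptic genus identifies rational algebraic
cobordism modulo classical flops with a polynomial ring in four variables.
The change of an arbitrary genus across a flop is the integral of a divided
difference over the exceptional divisor, and hence a residue. This one formula
gives both the invariance of the elliptic genus and generators for its kernel.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A genus assigns to each smooth projective variety a combination of its Chern
numbers, compatibly with products. Totaro \cite[Theorem~4.1]{T} discovered that
the elliptic genus of Krichever \cite{K} and H\"ohn \cite{H} is, rationally, the
universal genus that is unchanged by classical flops of complex varieties. He
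cut and pasted weakly complex manifolds to turn the difference of a flop into a
twisted projective bundle, and then applied the Krichever--H\"ohn rigidity
theorem.

Levine, Yang and Zhao \cite{LYZ} extended this result to an arbitrary perfect
field $k$. In their setting the elliptic genus is a ring homomorphism
\[
\phi\colon \MGL^*_\Q(k)\longrightarrow
\Ell^*_\Q(k)=\Q[a_1,a_2,a_3,a_4][\Delta^{-1}],
\]
where the $a_i$ are the functions recalled in \S\ref{sec:elliptic} and
$\Delta\neq0$ is a discriminant. Write $\Ifl$ for the ideal of $\MGL^*_\Q(k)$
generated by the differences $[X_1]-[X_2]$ of flops, and $\Icl\subseteq\Ifl$ for
the ideal generated by the differences of classical flops. Our purpose is to
give a simpler proof of their main theorem.

\begin{thm}[Propositions~\ref{prop:low}, \ref{prop:invariance}
and~\ref{prop:generators}]\label{thm:main}
Let $k$ be a perfect field. Then $\ker\phi=\Icl=\Ifl$, and the image of $\phi$
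is the polynomial ring $\Q[a_1,a_2,a_3,a_4]$.
\end{thm}

We compare $X_1$ and $X_2$ directly on their common blow-up. For any genus, the
two corrections supported on the exceptional divisor share a term, which
cancels. What remains is a divided difference $(G(-y)-G(x))/(x+y)$, where $x$
and $y$ are the two hyperplane classes, and its push-forward is a single residue
(Proposition~\ref{prop:residue}). For the elliptic genus this residue is zero,
since an elliptic function with only one pole has no residue. For the generic
genus, with series $\exp(\sum b_mt^m)$, the same residue shows that classical
flops eliminate $b_5,b_6,\dots$ from the cobordism ring $\Q[b_1,b_2,\dots]$.
Four Taylor coefficients then match $b_1,\dots,b_4$ with $a_1,\dots,a_4$.

The proof in \cite{LYZ} uses the double point relation of \cite{LP}, Quillen's
formula on four towers of projective bundles, and an identity for the sigma
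function. It then finds generators by a separate computation of Chern numbers,
and determines the image from H\"ohn's calculations in dimensions at most four.
None of these steps is needed here, nor is rigidity. Beyond the standard
description of $\MGL_\Q^*(k)$, we use only textbook intersection theory and
elementary properties of the Weierstrass functions.

Several ingredients are due to others. Lemma~\ref{lem:blowup} is Porteous's
blow-up formula \cite{Po}, \cite[\S15.4]{F} for a general multiplicative class,
proved by his method. Residues of elliptic functions have long been used to
study genera; see \cite{HBJ}. The closest arguments are those of Wang
\cite[Theorem~A and \S4]{W} and Borisov--Libgober \cite[\S3]{BL}. They express
the effect of one blow-up as a residue, by deformation to the normal cone, and
insert a correction factor that makes the integrand elliptic with one pole.
Wang's residue formula holds in every characteristic, but both papers rely on
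Totaro for the description of the kernel. Over $\C$, the right side of our flop
formula computes the genus of Totaro's twisted projective bundle, and its
elliptic case appears, with its vanishing, in Liu's work on wall-crossing for
master spaces \cite[\S2]{Liu}. Expanding it as a sum of local residues gives the
rational form of the formula in \cite[\S4.2]{LYZ}. The test flops in
\S\ref{sec:ideal} are those of \cite[Appendix~A]{LYZ}, which follows
\cite[\S5]{T}. Braden--Feldman \cite{BF} and Weber \cite{We} characterize the
flop-invariant genera over $\C$ by solving functional and differential
equations, and Weber also works with logarithmic coefficients. Our contribution
is the direct derivation of the flop formula by a divided difference, and the
deduction of the whole theorem from it.

We fix notation and coordinates on the cobordism ring in \S\ref{sec:genera}, and
expand the elliptic genus in these coordinates in \S\ref{sec:elliptic}. The flop
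formula and the invariance of the elliptic genus are proved in
\S\ref{sec:flops}. In \S\ref{sec:ideal} we compute the test flops and deduce
Theorem~\ref{thm:main}.

\section{Genera and algebraic cobordism}\label{sec:genera}

\subsection{Multiplicative classes}
Throughout, $k$ is a perfect field. Let $R$ be a commutative $\Q$-algebra and
let $Q(t)\in1+tR[\![t]\!]$. For a smooth quasi-projective $k$-scheme $S$ put
$\CH^*(S)_R=\CH^*(S)\otimes R$. If $V$ is a vector bundle on $S$ with Chern
roots $v_i$, set
\[
Q(V,t)=\prod_iQ(v_i+t)\in\CH^*(S)_R[\![t]\!],\qquad Q(V)=Q(V,0).
\]
The class $Q(V)$ extends multiplicatively to $K_0(S)$. We usually omit
pull-backs from the notation, and $\Res$ denotes the coefficient of $t^{-1}$ in
a Laurent series.

Let $\rho\colon\PP(V)\to S$ be the bundle of lines in $V$, and let
$\xi=c_1(\sO_V(1))$. The Euler sequence gives
\begin{equation}\label{eq:euler}
Q(T_{\PP(V)})=Q(T_S)\,Q(V,\xi).
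\end{equation}
The total Segre class is inverse to the total Chern class
\cite[\S\S3.1--3.2]{F}, that is,
\begin{equation}\label{eq:segre}
\sum_{\mu\ge0}\rho_*(\xi^\mu)\,t^{-\mu-1}=\frac1{\prod_i(v_i+t)}
\quad\text{in }\CH^*(S)[t,t^{-1}].
\end{equation}
The sum is finite and the denominator is a unit because Chern classes are
nilpotent.

\subsection{The cobordism ring with rational coefficients}
Write $\MGL^*_\Q(S)=\MGL^{2*,*}(S)\otimes\Q$. We recall how $\MGL^*_\Q(k)$ is
described by Chern numbers. This rests on three general theorems.
\begin{enumerate}
\item The map $\Laz\otimes\Q\to\MGL^*_\Q(k)$ from the Lazard ring, classifying
the formal group law of $\MGL$, is an isomorphism
\cite[Proposition~8.2]{Hoyois}.
\item The orientations of a commutative motivic ring spectrum $\mathcal E$
correspond bijectively to the ring maps $\MGL\to\mathcal E$ \cite{PPR}.
\item If a ring morphism $\Theta$ between oriented cohomology theories sends
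$c_1(L)$ to $c_1(L)/Q(c_1(L))$ for all line bundles $L$, then
$\Theta(g_*1)=Q(T_S)^{-1}g_*Q(T_X)$ for every projective morphism
$g\colon X\to S$ of smooth varieties \cite{Panin}.
\end{enumerate}
Let $\Q[\bb]=\Q[b_1,b_2,\dots]$ with $\deg b_m=-m$, and put
\[
Q_\bb(t)=\exp\Big(\sum_{m\ge1}b_mt^m\Big),\qquad \lambda(t)=t/Q_\bb(t).
\]
Orient motivic cohomology with coefficients in $\Q[\bb]$ by $\lambda(c_1)$. By
(2) we obtain natural ring maps
$\Theta\colon\MGL_\Q^*(S)\to\CH^*(S)_{\Q[\bb]}$. For $S=\Spec k$, the composite
$\Laz\otimes\Q\to\Q[\bb]$ classifies the formal group law with exponential
$\lambda$. It is an isomorphism, because formal group laws over a $\Q$-algebra
correspond bijectively to their exponentials, and these to the sequences
$(b_m)$. By (1) and (3) we may therefore identify
\begin{equation}\label{eq:cobordism}
\MGL^*_\Q(k)=\Q[b_1,b_2,\dots],\qquad [X]=\int_XQ_\bb(T_X).
\end{equation}
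The \emph{genus} of a series $Q\in1+tR[\![t]\!]$ is the homomorphism to $R$ that
sends $b_m$ to the coefficient of $t^m$ in $\log Q$. It sends $[X]$ to
$\int_XQ(T_X)$ and classifies the formal group law with exponential $t/Q(t)$.

\section{The algebraic elliptic genus}\label{sec:elliptic}

Let $\kappa,z,\tau\in\C$, with $\operatorname{Im}\tau>0$ and
$z\notin\Z+\Z\tau$. Put $w=2\pi iz$, and let $\sigma,\zeta,\wp,g_2,g_3$ be the
Weierstrass functions and invariants of the lattice $\Lambda=2\pi i(\Z+\Z\tau)$.
The formulas we use for them are in \cite[Chapter~XX]{WW}. Define
\[
f(t)=\exp\big((\kappa+\zeta(w))t\big)\,
\frac{\sigma(w-t)}{\sigma(w)\sigma(t)},\qquad Q_{\Ell}(t)=tf(t).
\]
The \emph{elliptic genus} $\phi$ is the genus of $Q_{\Ell}$. For the moment it
takes values in the ring of holomorphic functions of $(\kappa,z,\tau)$. This
ring contains
\[
a_1=\kappa,\qquad a_2=\wp(w),\qquad a_3=\wp'(w),\qquad a_4=g_2/2.
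\]
These are the series and the generators of \cite[\S3.1]{LYZ}, with the powers of
$2\pi i$ absorbed into the lattice.

The function $f$ is meromorphic, with poles only on $\Lambda$. For
$\omega\in\Lambda$, the relation
$\sigma(t+\omega)=\pm\exp(\eta_\omega(t+\omega/2))\sigma(t)$ and the oddness of
$\sigma$ give
\begin{equation}\label{eq:period}
f(t+\omega)=\chi_\omega f(t),\qquad
\chi_\omega=\exp\big((\kappa+\zeta(w))\omega-\eta_\omega w\big).
\end{equation}
All that matters below is that $\chi_\omega$ is nonzero and independent of $t$.

\begin{prop}\label{prop:low}
The functions $a_1,\dots,a_4$ are algebraically independent, and $\phi$ maps
$\Q[b_1,b_2,b_3,b_4]$ isomorphically onto $\Q[a_1,a_2,a_3,a_4]$.
\end{prop}

\begin{proof}
The modular forms $g_2$ and $g_3$ are algebraically independent
\cite[\S2, Proposition~4]{Z}, and $\wp(w)$ is nonconstant for each fixed $\tau$.
Hence $g_2,g_3,\wp(w),\kappa$ are algebraically independent. All four lie in
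$\Q[a_1,\dots,a_4]$, since $g_3=4a_2^3-2a_2a_4-a_3^2$. This proves the first
assertion.

Using $(\log\sigma)'=\zeta$, $\zeta'=-\wp$, $\wp''=6\wp^2-g_2/2$ and
$\sigma(t)=t-g_2t^5/240+\cdots$, Taylor's formula gives
\[
\log Q_{\Ell}(t)=a_1t-\frac{a_2}2t^2+\frac{a_3}6t^3
+\Big(\frac{a_4}{20}-\frac{a_2^2}4\Big)t^4+\cdots.
\]
Thus $\phi(b_1),\dots,\phi(b_4)$ are obtained from $a_1,\dots,a_4$ by an
invertible triangular substitution.
\end{proof}

\section{Flops and residues}\label{sec:flops}

\subsection{The flop formula}
As in \cite[\S4.1]{LYZ}, a \emph{flop} between smooth projective varieties $X_1$
and $X_2$ is a commutative square of projective birational morphisms
\[
\xymatrix@R=14pt{
&\tX\ar[dl]_{\pi_1}\ar[dr]^{\pi_2}\\
X_1\ar[dr]_{p_1}&&X_2\ar[dl]^{p_2}\\
&Y}
\]
with the following properties. The singular locus $\iota\colon Z\to Y$ of the
projective variety $Y$ is smooth and carries vector bundles $A$ and $B$ of the
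same rank $r$. The exceptional loci of $p_1$ and $p_2$ are the $Z$-schemes
$\PP(A)$ and $\PP(B)$, with normal bundles $B\otimes\sO_A(-1)$ and
$A\otimes\sO_B(-1)$. The maps $\pi_1$ and $\pi_2$ are the blow-ups of these
loci. The flop is \emph{classical} if $r=2$ and, Zariski locally along $Z$, the
pair $(Y,Z)$ is the product of $Z$ with the pair consisting of the cone
$x_1x_2=x_3x_4$ and its vertex.

\begin{prop}\label{prop:residue}
Consider a flop, and let $\alpha_i$ and $\beta_i$ be the Chern roots of $A$ and
$B$. For every $Q\in1+tR[\![t]\!]$ we have, in $\CH_*(Y)\otimes R$,
\[
p_{1*}Q(T_{X_1})-p_{2*}Q(T_{X_2})
=\iota_*\left(Q(T_Z)\,
\Res\frac{Q(A,t)\,Q(B,-t)}{\prod_{i=1}^r(\alpha_i+t)(\beta_i-t)}\right).
\]
\end{prop}

We begin with a single blow-up. Let $\pi\colon\tX\to X$ be the blow-up of a
smooth projective variety along a smooth center $F$ with normal bundle $N$. Let
$j\colon\PP(N)\to\tX$ be the exceptional divisor, and let $e=c_1(\sO_N(-1))$ be
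the first Chern class of its normal bundle.

\begin{lemma}\label{lem:blowup}
In $\CH^*(\tX)_R$ we have
\[
\pi^*Q(T_X)-Q(T_{\tX})
=j_*\left(Q(T_F)\,\frac{Q(N)-Q(t)\,Q(N,-t)}{t}\bigg|_{t=e}\right).
\]
\end{lemma}

\begin{proof}
The exact sequence $0\to T_{\tX}\to\pi^*T_X\to j_*(N/\sO_N(-1))\to0$ of
\cite[Lemma~15.4]{F} shows that the class $W=\pi^*T_X-T_{\tX}$ in $K_0(\tX)$
equals $j_*(N-\sO_N(-1))$. The Riemann--Roch theorem for the divisor $j$
\cite[Theorem~15.2]{F} reads
$\ch(j_*V)=j_*\big(\ch(V)\frac{1-\exp(-t)}t\big|_{t=e}\big)$. If $v_i$ are the
Chern roots of $N$, it gives, for $m\ge1$,
\[
m!\,\ch_m(W)
=j_*\left(\frac{\sum_i\big(v_i^m-(v_i-t)^m\big)-t^m}{t}\bigg|_{t=e}\right).
\]
Multiply by the coefficient of $t^m$ in $\log Q$ and sum over $m$. The result is
\[
\log Q(W)=j_*u(e),\qquad\text{where }\
u(t)=\frac1t\log\frac{Q(N)}{Q(t)\,Q(N,-t)}.
\]
By the self-intersection formula, $(j_*u(e))^m=j_*(e^{m-1}u(e)^m)$ for $m\ge1$.
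Hence
\[
Q(W)-1=j_*\left(\frac{\exp(tu(t))-1}{t}\bigg|_{t=e}\right).
\]
Now multiply by $Q(T_{\tX})$. By \eqref{eq:euler} we have
$j^*Q(T_{\tX})=Q(T_F)\,Q(N,-e)\,Q(e)$, so the projection formula gives the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:residue}]
Let $\rho\colon E=\PP(A)\times_Z\PP(B)\to Z$ be the projection, and let
$x=c_1(\sO_A(1))$ and $y=c_1(\sO_B(1))$. Put
\[
G(t)=Q(A,t)\,Q(B,-t),\qquad H=Q(-x-y)\,Q(A,x)\,Q(B,y).
\]
The divisions by $x+y$ below are performed in the power series ring
$\CH^*(Z)_R[\![x,y]\!]$, where $x+y$ is not a zero divisor. Only afterwards are
$x$ and $y$ evaluated on $E$.

For the blow-up $\pi_1$ we have $F=\PP(A)$ and $N=B\otimes\sO_A(-1)$. Thus
$\PP(N)=E$ and $e=-x-y$, while $Q(T_F)=Q(T_Z)Q(A,x)$ and $Q(N,-t)=Q(B,-x-t)$.
If $j_1\colon E\to\tX$ is the inclusion, Lemma~\ref{lem:blowup} becomes
\[
\pi_1^*Q(T_{X_1})-Q(T_{\tX})=j_{1*}\Big(Q(T_Z)\,\frac{H-G(x)}{x+y}\Big).
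\]
Exchanging $(A,x)$ with $(B,y)$ fixes $H$ and turns $G(x)$ into $G(-y)$. So for
$\pi_2$ we get
\[
\pi_2^*Q(T_{X_2})-Q(T_{\tX})=j_{2*}\Big(Q(T_Z)\,\frac{H-G(-y)}{x+y}\Big).
\]
Push both equations forward to $Y$ and subtract. Since $\pi_{i*}\pi_i^*$ is the
identity and $p_i\pi_ij_i=\iota\rho$, we obtain
\[
p_{1*}Q(T_{X_1})-p_{2*}Q(T_{X_2})
=\iota_*\Big(Q(T_Z)\,\rho_*\frac{G(-y)-G(x)}{x+y}\Big).
\]

It remains to prove that, for every $G\in\CH^*(Z)_R[\![t]\!]$,
\begin{equation}\label{eq:divided}
\rho_*\frac{G(-y)-G(x)}{x+y}
=\Res\frac{G(t)}{\prod_i(\alpha_i+t)(\beta_i-t)}.
\end{equation}
Both sides are $\CH^*(Z)_R$-linear in $G$ and vanish when $G$ is divisible by a
high power of $t$. We may therefore take $G=t^m$. The left side is then
$-\sum_{\mu+\nu=m-1}\rho_*(x^\mu(-y)^\nu)$. By flat base change and the
projection formula, $\rho_*(x^\mu y^\nu)$ is the product of the push-forwards of
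$x^\mu$ from $\PP(A)$ and of $y^\nu$ from $\PP(B)$. Multiplying \eqref{eq:segre}
for $(A,t)$ by \eqref{eq:segre} for $(B,-t)$ thus gives
\[
\frac{t^m}{\prod_i(\alpha_i+t)(\beta_i-t)}
=-\sum_{\mu,\nu\ge0}\rho_*\big(x^\mu(-y)^\nu\big)\,t^{m-\mu-\nu-2}.
\]
Taking the coefficient of $t^{-1}$ proves \eqref{eq:divided}.
\end{proof}

\subsection{Flops and the elliptic genus}

\begin{prop}\label{prop:invariance}
For every flop, $p_{1*}Q_{\Ell}(T_{X_1})=p_{2*}Q_{\Ell}(T_{X_2})$. In
particular, $\Ifl\subseteq\ker\phi$.
\end{prop}

\begin{proof}
For $Q=Q_{\Ell}$, the residue in Proposition~\ref{prop:residue} is that of
$\prod_if(\alpha_i+t)f(\beta_i-t)$, expanded in powers of the Chern roots. We
show that it is zero as a power series in indeterminates $\alpha_i,\beta_i$. By
Taylor's formula, the coefficient of $\prod_i\alpha_i^{\mu_i}\beta_i^{\nu_i}$ in
the product is a rational multiple of
\[
\prod_{i=1}^rf^{(\mu_i)}(t)\,f^{(\nu_i)}(-t).
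\]
Fix $(\kappa,z,\tau)$. Every derivative of $f$ satisfies \eqref{eq:period}.
Under $t\mapsto t+\omega$, therefore, $r$ of these factors are multiplied by
$\chi_\omega$ and the other $r$ by $\chi_\omega^{-1}$. So this is a meromorphic
function on $\C/\Lambda$ with no pole other than $0$, and its residue at $0$
vanishes. This proves the first assertion. The second follows by taking degrees.
\end{proof}

\section{The ideal generated by classical flops}\label{sec:ideal}

\begin{prop}\label{prop:generators}
For every $n\ge5$ there is a classical flop of $n$-folds over $k$ whose
difference $D_n=[X_1]-[X_2]$ satisfies
\[
D_n\in\left(\binom{n-1}2-2-(-1)^n\right)b_n+\Q[b_1,\dots,b_{n-1}].
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given the proposition]
Let $J$ be the ideal $(D_5,D_6,\dots)$. By Proposition~\ref{prop:invariance},
\[
J\subseteq\Icl\subseteq\Ifl\subseteq\ker\phi.
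\]
For $n\ge5$ we have $\binom{n-1}2\ge6$, so the coefficient of $b_n$ in $D_n$ is
nonzero. By induction on $n$, every $b_n$ lies in the subring
$\Q[b_1,\dots,b_4]+J$. This subring is therefore all of $\MGL^*_\Q(k)$. By
Proposition~\ref{prop:low}, $\phi$ is injective on $\Q[b_1,\dots,b_4]$, and maps
it onto the polynomial ring $\Q[a_1,\dots,a_4]$. Hence this ring is the image of
$\phi$, and $\ker\phi=J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generators}]
Any two bundles $A$ and $B$ of rank two on a smooth projective variety $Z$ occur
in a classical flop. Write the points of $\PP((A\otimes B)\oplus\sO_Z)$ as
$[\gamma:s]$, and let $Y$ be the quadric bundle $\det\gamma=0$. It contains $Z$
as the section $\gamma=0$. Over an open set $U\subseteq Z$ on which $A$ and $B$
are trivial, the chart $s\ne0$ of $Y$ is $U\times\{x_1x_2=x_3x_4\}$. With
$\ell\in\PP(A)$, $\ell'\in\PP(B)$ and $[\gamma:s]$ over the same point of $Z$,
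set
\begin{align*}
X_1&=\{(\ell,[\gamma:s]):\gamma\in\ell\otimes B\}
=\PP_{\PP(A)}\big((B\otimes\sO_A(-1))\oplus\sO\big),\\
X_2&=\{(\ell',[\gamma:s]):\gamma\in A\otimes\ell'\}
=\PP_{\PP(B)}\big((A\otimes\sO_B(-1))\oplus\sO\big),\\
\tX&=\{(\ell,\ell',[\gamma:s]):\gamma\in\ell\otimes\ell'\}.
\end{align*}
A tensor of rank one determines $\ell$ and $\ell'$, so the forgetful maps are
isomorphisms over $Y\setminus Z$. The loci $\gamma=0$ in $X_1$ and $X_2$ are the
zero sections of $B\otimes\sO_A(-1)$ and $A\otimes\sO_B(-1)$, so they have the
required normal bundles. Finally, $\tX$ is the usual incidence description of
the blow-up of either zero section.

Take $Z=\PP^{n-3}$, with hyperplane class $h$, and take $A=\sO(1)\oplus\sO$ and
$B=\sO^2$. By \eqref{eq:cobordism} and Proposition~\ref{prop:residue}, $D_n$ is
the coefficient of $h^{n-3}t^{-1}$ in
\begin{equation}\label{eq:Dn}
\frac{Q_\bb(h)^{n-2}\,Q_\bb(t+h)\,Q_\bb(t)\,Q_\bb(-t)^2}{t^3(t+h)},
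\end{equation}
expanded in powers of $h$. Only the part of the numerator of degree $n$ in
$(h,t)$ contributes. Up to terms with coefficients in $\Q[b_1,\dots,b_{n-1}]$,
that part is
\[
b_n\Big((n-2)h^n+(t+h)^n+\big(1+2(-1)^n\big)t^n\Big).
\]
After division by $t^3(t+h)$, the coefficients of $h^{n-3}t^{-1}$ coming from
$h^n$, $(t+h)^n$ and $t^n$ are $0$, $\binom{n-1}2$ and $(-1)^{n-3}$
respectively. So the coefficient of $b_n$ in $D_n$ is
\[
\binom{n-1}2+(-1)^{n-3}\big(1+2(-1)^n\big)=\binom{n-1}2-2-(-1)^n.\qedhere
\]
\end{proof}

\begin{remark}
Formula \eqref{eq:Dn} gives the generators of $\ker\phi$ explicitly. The first
is $D_5=5b_5+6b_2b_3$. As a check, the expansion of $\log Q_{\Ell}$ gives
$\phi(b_2b_3)=-a_2a_3/12$ and $\phi(b_5)=\wp'''(w)/120=a_2a_3/10$, so that
$\phi(D_5)=0$.
\end{remark}

\begin{remark}
The relative statement of \cite[\S4.3]{LYZ} follows as well. The construction
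above gives a flop for bundles $A$ and $B$ of any equal rank $r\ge2$, if $Y$ is
defined by $\operatorname{rank}\gamma\le1$. Let $q_i\colon X_i\to Z$ be the
projections. Pushing Proposition~\ref{prop:invariance} forward along $Y\to Z$
gives $q_{1*}Q_{\Ell}(T_{X_1})=q_{2*}Q_{\Ell}(T_{X_2})$. The map
$\Theta\colon\MGL^*_\Q(Z)\to\CH^*(Z)_{\Q[\bb]}$ is an isomorphism
\cite[Corollary~10.6]{NSO}. By (3) of \S\ref{sec:genera}, the two towers of
projective bundles $X_1$ and $X_2$ therefore have the same class in
$\Ell^*_\Q(Z)=\MGL^*(Z)\otimes_{\Laz}\Ell^*_\Q(k)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} L.~Borisov and A.~Libgober, \emph{Elliptic genera of singular
varieties}, Duke Math. J. \textbf{116} (2003), 319--351.

\bibitem{BF} H.~W.~Braden and K.~E.~Feldman, \emph{Functional equations and the
generalised elliptic genus}, arXiv:math-ph/0501011.

\bibitem{F} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

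\bibitem{HBJ} F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and modular
forms}, Vieweg, 1992.

\bibitem{H} G.~H\"ohn, \emph{Komplexe elliptische Geschlechter und
$S^1$-\"aquivariante Kobordismustheorie}, Diplomarbeit, Bonn, 1991.

\bibitem{Hoyois} M.~Hoyois, \emph{From algebraic cobordism to motivic
cohomology}, J. Reine Angew. Math. \textbf{702} (2015), 173--226.

\bibitem{K} I.~Krichever, \emph{Generalized elliptic genera and Baker--Akhiezer
functions}, Math. Notes \textbf{47} (1990), 132--142.

\bibitem{LP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism
revisited}, Invent. Math. \textbf{176} (2009), 63--130.

\bibitem{LYZ} M.~Levine, Y.~Yang and G.~Zhao, \emph{Algebraic elliptic
cohomology theory and flops I}, with an appendix by J.~Riou, Math. Ann.
\textbf{375} (2019). Section numbers refer to arXiv:1311.2159.

\bibitem{Liu} H.~Liu, \emph{Invariance of elliptic genus under wall-crossing},
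arXiv:2405.12587.

\bibitem{NSO} N.~Naumann, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Motivic
Landweber exactness}, Doc. Math. \textbf{14} (2009), 551--593.

\bibitem{Panin} I.~Panin, \emph{Riemann--Roch theorems for oriented cohomology},
in: Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004, 261--333.

\bibitem{PPR} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{A universality
theorem for Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl.
\textbf{10} (2008), no.~2, 211--226.

\bibitem{Po} I.~R.~Porteous, \emph{Blowing up Chern classes}, Proc. Cambridge
Philos. Soc. \textbf{56} (1960), 118--124.

\bibitem{T} B.~Totaro, \emph{Chern numbers for singular varieties and elliptic
homology}, Ann. of Math. (2) \textbf{151} (2000), 757--791.

\bibitem{W} C.-L.~Wang, \emph{$K$-equivalence in birational geometry and
characterizations of complex elliptic genera}, J. Algebraic Geom. \textbf{12}
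(2003), 285--306.

\bibitem{We} A.~Weber, \emph{Four paths from birational geometry to the elliptic
genus}, arXiv:2505.19008.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A course of modern
analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Z} D.~Zagier, \emph{Elliptic modular forms and their applications}, in:
The 1-2-3 of modular forms, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
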